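\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{\bf\Large A short proof that ISK4-free graphs are 24-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ISK4 of a graph is an induced subgraph that is a subdivision of $K_4$. Le proved that ISK4-free graphs are $24$-colorable, and that $\{$ISK4, triangle$\}$-free graphs are $4$-colorable. We give short, self-contained proofs of both bounds that use no decomposition theorem.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. An \textit{ISK4} of a graph is an induced subgraph that is a subdivision of $K_4$, possibly $K_4$ itself. A graph with no ISK4 is \textit{ISK4-free}. We write $\chi(G)$ for the chromatic number of $G$.

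Scott \cite{S97} conjectured that, for every graph $H$, the graphs with no induced subdivision of $H$ have chromatic number bounded by a function of their clique number. This is false in general \cite{PK14}, but true for $H=K_4$ (see \cite{LMT12}). In that case the bound is a constant, and its best value is not known.

\begin{conjecture}[L\'ev\^eque, Maffray, Trotignon 2012 \cite{LMT12}] \label{conj:1}
Four colors suffice for every ISK4-free graph.
\end{conjecture}

The first small bounds are the two theorems below, which we prove again here.

\begin{theorem}[Le 2017 \cite{L17}] \label{Thm:1}
Every $\{$ISK4, triangle$\}$-free graph is $4$-colorable.
\end{theorem}

\begin{theorem}[Le 2017 \cite{L17}] \label{Thm:2}
Every ISK4-free graph is $24$-colorable.
\end{theorem}

Both have since been improved. Chudnovsky, Liu, Schaudt, Spirkl, Trotignon and Vu\v{s}kovi\'c \cite{CLSSTV19} lowered $4$ to $3$ through a long analysis of wheels, and Chen, Chen, Cui, Feng and Liu \cite{CCCFL20} lowered $24$ to $8$. Recently, Cui and Lan \cite{CL26} proved Conjecture \ref{conj:1} for diamond-free graphs. Our aim is a simpler argument rather than a better constant. The text of \cite{CCCFL20} was not available to us, so the detailed comparison below is with \cite{L17}.

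Le proves Theorem \ref{Thm:1} by removing $K_{3,3}$ with a decomposition theorem of \cite{LMT12} and then analyzing, by induction, the sets that dominate a hole. His proof of Theorem \ref{Thm:2} is separate. It uses the decomposition theorems of \cite{LMT12} for $K_{3,3}$, prisms and rich squares, Vizing's theorem, three nested partitions into distance layers, and the theorem of Trotignon and Vu\v{s}kovi\'c \cite{TV17} on ISK4-free graphs of girth at least $5$.

We use none of these theorems. For Theorem \ref{Thm:1}, the induction is replaced by the observation that no vertex has three neighbors on an induced path of the next layer. We then deduce Theorem \ref{Thm:2} from Theorem \ref{Thm:1} by splitting each layer in two. The vertices with exactly one neighbor in the previous layer can be partitioned into two triangle-free sets. The remaining vertices induce a graph whose blocks are triangle-free or $3$-colorable. So a layer needs at most $4+4+4$ colors.

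Several ingredients are borrowed. The use of distance layers, the upstairs paths, and the plan of excluding holes from a layer come from \cite{L17}. So do the last step of Lemma \ref{Lm:hole} (a confluence, in Le's terms) and observation (\ref{eq:parents}). Linking a vertex to a cycle is terminology from \cite{CLSSTV19}, and Lemma \ref{Lm:attach} is a standard attachment argument of the kind found in \cite{L17,LMT12}. The choice of a largest component in Lemma \ref{Lm:X} is a classical device for finding simplicial vertices and their generalizations (see \cite{BB98}). A different reduction to the triangle-free case appears in \cite{CL26}.

Section \ref{S:2} sets up the layers. Theorem \ref{Thm:1} is proved in Section \ref{S:3}, and Theorem \ref{Thm:2} in Section \ref{S:4}.

\section{Preliminaries} \label{S:2}

We write $G|S$ for the subgraph of $G$ induced by $S$, and $N_S(v)$ for the set of neighbors of $v$ in $S$. We often identify an induced subgraph with its vertex set. For vertices $s,t$ of a path $P$, the subpath between them is $sPt$. A \textit{hole} is an induced cycle of length at least $4$.

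A vertex $v$ outside a cycle $C$ is \textit{linked} to $C$ if there are three paths from $v$ to $C$, pairwise sharing only $v$ and each meeting $C$ only at its end, whose union with $C$ is an induced subgraph. This union is an ISK4.

It is enough to color connected graphs. So from now on, $G$ is a connected ISK4-free graph and $u$ is a fixed vertex. The \textit{layer} $N_j$ is the set of vertices at distance $j$ from $u$. Every edge lies within a layer or joins consecutive layers. Using one palette for the even layers and another for the odd layers, we get
\begin{equation} \label{eq:layers}
\chi(G)\leq 2\max_{j\geq 0}\chi(G|N_j).
\end{equation}
Since $N_0=\{u\}$, we fix $i\geq 1$ and put
$$L=N_i,\qquad B=N_{i-1},\qquad U=N_0\cup\dots\cup N_{i-2}.$$
There is no edge between $U$ and $L$. If $|B|\geq 2$, then $i\geq 2$, the set $U$ is connected, and every vertex of $B$ has a neighbor in $U$. The \textit{parents} of $v\in L$ are its neighbors in $B$. They form a non-empty set, denoted by $p(v)$.

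\begin{lemma} \label{Lm:upstairs}
Any two distinct vertices $x,y\in B$ are joined by an induced path $Q_{xy}$ with interior in $U$ such that, if $G$ is triangle-free, every other vertex of $B$ has at most two neighbors in $Q_{xy}$.
\end{lemma}

\begin{proof}
Let $x',y'\in N_{i-2}$ be neighbors of $x,y$, respectively. The set $\{x,x',y,y'\}\cup N_0\cup\dots\cup N_{i-3}$ is connected (if $i=2$, then $x'=y'=u$). Let $Q_{xy}$ be a shortest path from $x$ to $y$ in this set. Another vertex of $B$ can have neighbors in $Q_{xy}$ only among $x,x',y,y'$. If $G$ is triangle-free, it is adjacent to at most one end of each of the edges $xx'$ and $yy'$.
\end{proof}

We call $Q_{xy}$ the \textit{upstairs path} of $x$ and $y$. We use throughout the fact that its interior has no neighbor in $L$.

\begin{lemma} \label{Lm:overlap}
Let $P$ be an induced path in $L$, and let $x,y\in B$ be distinct, each with exactly two neighbors in $P$. Let $P_x$ and $P_y$ be the subpaths of $P$ between the two neighbors of $x$ and of $y$, respectively. Then $P_x$ and $P_y$ have no common edge.
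\end{lemma}

\begin{proof}
Otherwise $P_x\cap P_y$ is a path with distinct ends $s,t$. The vertex $s$ is adjacent to one of $x,y$. It is joined to the other either directly or along the part of $P_x\cup P_y$ beyond $s$. The same holds for $t$. These four paths, together with $sPt$ and $Q_{xy}$, form an ISK4 with branch vertices $x,y,s,t$.
\end{proof}

\section{Proof of Theorem \ref{Thm:1}} \label{S:3}

In this section, $G$ is also triangle-free.

\begin{lemma} \label{Lm:path}
Every vertex of $B$ has at most two neighbors in every induced path of $L$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest induced path of $L$ in which some $x\in B$ has at least three neighbors. Then $N_P(x)=\{s,v,t\}$, where $s,t$ are the ends of $P$. Let $a$ and $b$ be the neighbors of $v$ in $sPv$ and $vPt$. As $G$ is triangle-free, $a\neq s$ and $b\neq t$. Choose $y\in p(a)$ and $z\in p(b)$; both differ from $x$.

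By minimality, $y$ has at most two neighbors in $P\setminus t$. It cannot have two, by Lemma \ref{Lm:overlap} applied to $P\setminus t$, since both edges of $P$ at $a$ lie in $sPv$. Also $y$ is not adjacent to $t$, by Lemma \ref{Lm:overlap} applied to $P\setminus s$, since $aPt$ contains $vPt$. So $N_P(y)=\{a\}$, and symmetrically $N_P(z)=\{b\}$.

Hence $yavbz$ and $Q_{yz}$ form a hole $C$. The neighbors of $x$ in $C$ are $v$ and $k$ vertices of $Q_{yz}$, where $k\leq 2$ by Lemma \ref{Lm:upstairs}. These $k+1$ edges, together with $2-k$ of the two paths $xsPa$ and $xtPb$, link $x$ to $C$, a contradiction.
\end{proof}

\begin{lemma} \label{Lm:hole}
$G|L$ has no hole of length at least $5$.
\end{lemma}

\begin{proof}
Let $C$ be such a hole. Each vertex of $B$ has a non-neighbor in $C$, and deleting it from $C$ leaves an induced path. So by Lemma \ref{Lm:path}, each vertex of $B$ has at most two neighbors in $C$.

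Suppose that $x\in B$ has two. They are non-adjacent, so they divide $C$ into paths $P_1,P_2$ with at least one and at least two interior vertices, respectively. Let $y$ be a parent of an interior vertex $a$ of $P_1$. If $N_C(y)=\{a\}$, then $C\cup Q_{xy}$ is an ISK4. So $y$ has exactly two neighbors in $C$, and some interior vertex $v$ of $P_2$ is not adjacent to $y$. Now $x$, $y$ and $C\setminus v$ contradict Lemma \ref{Lm:overlap}, since both edges of $C$ at $a$ lie in $P_1$.

Thus each vertex of $B$ has at most one neighbor in $C$. Let $x,y,z$ be parents of three distinct vertices of $C$; they are distinct. Let $R$ be a shortest path in $U\cup\{z\}$ from $z$ to a vertex $r$ with a neighbor in $Q_{xy}$. By minimality, $R$ is disjoint from $Q_{xy}$, and only $r$ has neighbors there. If $r$ has just one neighbor in $Q_{xy}$, then $C\cup Q_{xy}\cup R$ is an ISK4. Otherwise the first and last neighbors $q,q'$ of $r$ along $Q_{xy}$ are non-adjacent, as $G$ is triangle-free. Then $C\cup xQ_{xy}q\cup q'Q_{xy}y\cup R$ is an ISK4.
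\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
A shortest odd cycle of $G|L$ would be a triangle or a hole of length at least $5$. So every layer is bipartite, and $\chi(G)\leq 4$ by (\ref{eq:layers}).
\end{proof}

\section{Proof of Theorem \ref{Thm:2}} \label{S:4}

We now allow triangles in $G$. Partition $L$ into
$$X=\{v\in L: |p(v)|=1\}\qquad\text{and}\qquad Y=\{v\in L:|p(v)|\geq 2\}.$$
Call a triangle of $L$ \textit{plain} if no two of its vertices have a common parent. We first deal with the other triangles.

\begin{lemma} \label{Lm:plain}
\begin{enumerate}
\item[(i)] Adjacent vertices of $L$ have at most one common parent.
\item[(ii)] Every triangle in $X$ is plain.
\item[(iii)] If a connected induced subgraph $H$ of $G|Y$ has a non-plain triangle, then $\chi(H)\leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{Lm:overlap} for a path with one edge.

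Let $abc$ be a triangle of $L$ with $x\in p(a)\cap p(b)$. Then $x\notin p(c)$, as $G$ has no $K_4$. If a parent $w$ of $c$ were adjacent to neither $a$ nor $b$, then $\{a,b,c\}\cup Q_{xw}$ would be an ISK4. Hence
\begin{equation} \label{eq:parents}
p(c)\subseteq \bigl(p(a)\cup p(b)\bigr)\setminus\{x\}.
\end{equation}
If $a,b\in X$, the right side is empty, which is impossible. This proves (ii).

Now let $abc$ lie in $H$. By (i) and (\ref{eq:parents}), $c$ has exactly two parents, one shared with $a$ and one with $b$. So the same reasoning applies to $a$ and to $b$, and there are distinct $x,y,z$ with
$$p(a)=\{x,y\},\qquad p(b)=\{x,z\},\qquad p(c)=\{y,z\}.$$
Call $\{x,y,z\}$ the \textit{triple} of this non-plain triangle. It is the union of the parent sets of any two of its vertices.

Let $d\in H\setminus\{a,b,c\}$ have a neighbor in $abc$, say $c$. Suppose that $d$ is adjacent to neither $a$ nor $b$. Then $x\notin p(d)$, for otherwise $\{a,b,c,d,x\}$ is an ISK4. By (i), at most one of $y,z$ is a parent of $d$, so $d$ has a parent $w\notin\{x,y,z\}$. But then $\{a,b,c,d\}\cup Q_{xw}$ is an ISK4. Therefore $acd$ or $bcd$ is a triangle, which is non-plain and has the same triple.

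As $H$ is connected, it follows that every vertex of $H$ lies in a non-plain triangle with triple $\{x,y,z\}$. Color each $v\in H$ with $p(v)$, one of the three pairs in this triple. The coloring is proper by (i).
\end{proof}

For plain triangles we need one fact about holes.

\begin{lemma} \label{Lm:attach}
Let $ab$ be an edge of a hole $C$ of $G$, and let $R$ be an induced path disjoint from $C$, with distinct ends $c,r$. Suppose that $N_C(c)=\{a,b\}$, that the interior of $R$ has no neighbor in $C$, and that $r$ has a neighbor in $C\setminus\{a,b\}$. Then $N_C(r)$ consists of two adjacent vertices.
\end{lemma}

\begin{proof}
Let $P$ be the path from $a$ to $b$ obtained from $C$ by deleting the edge $ab$. Let $s,t$ be the first and last neighbors of $r$ along $P$. If $s=t$, then $C\cup R$ is an ISK4. If $s,t$ are distinct and not consecutive in $P$, then $R$, $rsPa$ and $rtPb$ link $r$ to the triangle $abc$. So $s,t$ are consecutive.
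\end{proof}

The next lemma is the main step.

\begin{lemma} \label{Lm:key}
Let $H$ be an induced subgraph of $G|X$ or of $G|Y$ in which every triangle is plain.
\begin{enumerate}
\item[(i)] No edge lies in two triangles of $H$.
\item[(ii)] Let $abc$ be a triangle of $H$ and let $d\in N_H(a)\setminus\{b,c\}$. If $H\setminus a$ has a path from $d$ to $b$ or $c$ whose interior contains no neighbor of $a$, then $p(a)=p(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $abc$ and $abd$ are distinct triangles of $H$. Choose $z\in p(c)$ and $w\in p(d)$; neither is adjacent to $a$ or $b$. A shortest path from $c$ to $d$ with interior in $U\cup\{z,w\}$ forms an ISK4 with $a$ and $b$.

(ii) Let $P$ be a shortest such path, and assume by symmetry that it ends at $b$. By (i), $d$ is not adjacent to $b$, so $C=P\cup\{a\}$ is a hole. Also by (i), $c$ is not adjacent to the neighbor of $b$ in $P$. The minimality of $P$ then gives $N_C(c)=\{a,b\}$.

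Suppose that $p(a)\neq p(d)$. Then there are
$$x\in p(a)\setminus p(d)\qquad\text{and}\qquad w\in p(d)\setminus p(a).$$
This is clear if $a,d\in X$, and follows from Lemma \ref{Lm:plain}(i) if $a,d\in Y$.

\begin{claim} \label{Cl:none}
For every $z\in p(c)$, neither $x$ nor $z$ has a neighbor in $P$.
\end{claim}

\begin{proof}
Otherwise let $r$ be the vertex of $P$ closest to $b$ that is adjacent to $x$ or $z$. Since $abc$ is plain, $r\neq b$, and the path $xacz$ forms a hole $C'$ with $Q_{xz}$, where $N_{C'}(b)=\{a,c\}$. By Lemma \ref{Lm:attach} applied to $C'$ and $bPr$, the set $N_{C'}(r)$ consists of two adjacent vertices. They belong to $\{a,x,z\}$. They are not $a,z$, which are non-adjacent. They are not $a,x$, since this would give $r=d$ and $x\in p(d)$. So $r$ is adjacent to both $x$ and $z$.

By Lemma \ref{Lm:attach} applied to $C$ and the path $cz$, and by the choice of $r$, we have $N_C(z)=\{r,r'\}$, where $r'$ follows $r$ on the path $C\setminus b$ directed toward $a$. Follow this path from $r$ up to the next neighbor of $x$, which exists because $x$ is adjacent to $a$. We obtain an induced path in which $x$ and $z$ each have exactly two neighbors, and the two subpaths between these neighbors share the edge $rr'$. This contradicts Lemma \ref{Lm:overlap}.
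\end{proof}

By Claim \ref{Cl:none}, $N_C(x)=\{a\}$, and $w\notin p(c)$ because $w$ is adjacent to $d$. Choose $z\in p(c)$. It has no neighbor in $C$, so Lemma \ref{Lm:attach} applies to $C$ and the path formed by $c$ and $Q_{zw}$. Thus $w$ has exactly two neighbors in $C$, and neither is $a$. Now $C\cup Q_{wx}$ is an ISK4, a contradiction.
\end{proof}

\begin{lemma} \label{Lm:X}
$X$ can be partitioned into two sets that induce triangle-free graphs.
\end{lemma}

\begin{proof}
It suffices to show that every non-empty induced subgraph $H$ of $G|X$ has a vertex in at most one triangle of $H$. Indeed, we can then delete that vertex, partition the rest by induction, and put the vertex back in a part where it creates no triangle.

Let $H$ be a counterexample, which we may take connected. Its triangles are plain by Lemma \ref{Lm:plain}(ii), so Lemma \ref{Lm:key} applies. Since $H$ has at least four vertices and no $K_4$, it is not complete. Choose a vertex $a$, and a component $D$ of the graph obtained from $H$ by deleting $a$ and its neighbors, with $|D|$ maximum over all such choices.

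Take two triangles of $H$ containing $a$. They share only $a$, by Lemma \ref{Lm:key}(i). If both had a vertex with a neighbor in $D$, then Lemma \ref{Lm:key}(ii), applied to a path through $D$, would show that one of them is not plain. So one of them, say $abc$, has no vertex with a neighbor in $D$.

As $H$ is connected, some $v\in H\setminus D$ has a neighbor in $D$. Then $v\in N_H(a)\setminus\{b,c\}$, so $v$ is not adjacent to $b$, by Lemma \ref{Lm:key}(i). Hence $D\cup\{v\}$ is connected and avoids $b$ and its neighbors. This contradicts the choice of $a$ and $D$.
\end{proof}

\begin{lemma} \label{Lm:Y}
Every block of $G|Y$ is triangle-free or $3$-colorable.
\end{lemma}

\begin{proof}
Let $H$ be a block containing a triangle $T$. We may assume that $H\neq T$ and, by Lemma \ref{Lm:plain}(iii), that all triangles of $H$ are plain. As $H$ is $2$-connected, it has a path, not necessarily induced, with distinct ends $a,b\in T$ and with non-empty interior disjoint from $T$. Choose a shortest such path, and let $d$ be the vertex that follows $a$ on it. By minimality, no vertex strictly between $d$ and $b$ is adjacent to $a$. So $p(a)=p(d)$ by Lemma \ref{Lm:key}(ii). Since $|p(a)|\geq 2$, this contradicts Lemma \ref{Lm:plain}(i).
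\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
By Lemma \ref{Lm:X} and Theorem \ref{Thm:1}, $\chi(G|X)\leq 8$. By Lemma \ref{Lm:Y} and Theorem \ref{Thm:1}, every block of $G|Y$ is $4$-colorable, so $\chi(G|Y)\leq 4$. Thus every layer is $12$-colorable, and $\chi(G)\leq 24$ by (\ref{eq:layers}).
\end{proof}

\section{Conclusion}

Section \ref{S:4} uses Theorem \ref{Thm:1} only in its final proof. It therefore shows that if all $\{$ISK4, triangle$\}$-free graphs are $k$-colorable, where $k\geq 3$, then all ISK4-free graphs are $6k$-colorable. The value $k=3$ from \cite{CLSSTV19} gives $18$, which is still above the bound of \cite{CCCFL20}. The colors are spent on keeping the two parts of $X$, the set $Y$, and consecutive layers on separate palettes. It would be interesting to know whether these palettes can be shared by an equally short argument.

\end{document}
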